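\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs of the realisation theorems for mapping degree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(M,N)$ be the set of degrees of maps between closed oriented manifolds $M$ and $N$. Neofytidis, Wang and Wang proved that some infinite sets containing $0$ are not of this form, and they realised finite arithmetic and geometric progressions. We give short proofs of their theorems, and of the later extension to all finite sets, by showing the following:
\begin{itemize}
\item[(i)] Only countably many sets $D(M,N)$ occur. The proof does not count homotopy types.
\item[(ii)] In dimension three, every finite set containing $0$ is realised by an explicit pair whose target is a connected sum of two circle bundles.
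\item[(iii)] In each dimension $n\ge4$, a single target serves for all finite sets containing $0$.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, manifolds are closed, connected and oriented. Two manifolds $M,N$ of equal dimension determine the \emph{mapping degree set}
\[
D(M,N)=\{\deg(f)\ |\ f\colon M\to N\}\subseteq\Z,
\]
which contains $0$ because of the constant maps. Neofytidis, Wang and Wang~\cite{NWW} began the study of the inverse question.

\begin{prob}\label{problem}
Which sets of integers containing $0$ are mapping degree sets?
\end{prob}

They obtained one negative and two positive answers.

\begin{thm}[{\cite[Theorems 1.3, 1.7 and 1.9]{NWW}}]\label{t:NWW}\
\begin{itemize}
\item[(i)] Some infinite set of integers containing $0$ is not a mapping degree set in any dimension.
\item[(ii)] A finite arithmetic progression containing $0$ is a mapping degree set in dimension three.
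\item[(iii)] For positive integers $d$ and $l$, the set $\{0,1,d,\dots,d^l\}$ is a mapping degree set.
\end{itemize}
\end{thm}

Parts (ii) and (iii) are special cases of \cite[Theorems 3.1 and 4.1]{NWW}. For positive integers $d_i$ and non-negative integers $n_i,n_i'$, those theorems realise the sets
\begin{equation}\label{eq.NWW}
\Bigl\{\sum_{i=1}^k m_id_i\ \Big|\ -n_i'\le m_i\le n_i\Bigr\}
\quad\text{and}\quad
\{0\}\cup\Bigl\{\prod_{i\in S}d_i\ \Big|\ S\subseteq\{1,\dots,l\}\Bigr\}
\end{equation}
in dimensions $3$ and $3l$ respectively. Costoya, Mu\~noz and Viruel~\cite{CMV} then realised every finite set containing $0$ in dimension three. Neofytidis, Sun, Tian, Wang and Wang extended this to dimensions $n\ge6$ through a product formula~\cite{NSTWW1}, and to $n=4,5$ through a study of fibre-preserving maps~\cite{NSTWW2}. These proofs are surveyed in~\cite{Ne}. For more on infinite sets, see \cite{LU,CMVV}.

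We give a short proof of Theorem \ref{t:NWW}(i), and we prove the following statement directly. It contains Theorem \ref{t:NWW}(ii) and (iii), and it realises both sets in \eqref{eq.NWW} in the stated dimensions.

\begin{thm}\label{t:finite}
Let $n\ge3$ and let $A\subseteq\Z$ be a finite set containing $0$. Then $A=D(M,N)$ for some smooth $n$-manifolds $M$ and $N$. For $n=3$, one can take $N$ to be a connected sum of two circle bundles over a surface. For $n\ge4$, one can take $N$ to be aspherical and independent of $A$.
\end{thm}

The existence of $M$ and $N$ is the result of \cite{CMV,NSTWW1,NSTWW2} just described. Our contribution is the proof, together with the two assertions about $N$, which we have not seen elsewhere.

\medskip

\noindent{\bf Ideas of the proofs.} (i) The set $D(M,N)$ can be read off from two finite complexes, one homology class and one cohomology class.

(ii) Suppose $0\in A\subseteq[-m,m]$. Among the subset sums of the numbers $-4m$ and $4m+a$, $a\in A$, those lying in $[-m,m]$ are exactly the elements of $A$. In dimension three, one summand of the target forces a degree to be such a subset sum, and the other forces it into $[-m,m]$. The degree $a$ is attained by gluing a covering of degree $4m+a$ to one of degree $-4m$. This replaces two steps of \cite{CMV}: the expression of $A$ as an intersection of $|A|$ sets of subset sums, each with its own summand in the target, and the lemma on gluing arbitrary smooth maps.

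(iii) For $n\ge4$ no arithmetic is needed, and neither is the three-dimensional realisation theorem. Degrees of maps from a connected sum to an aspherical target add up. If surgery is used to make the fundamental groups of the summands commute, then only one summand can contribute at a time, and the sum becomes a union.

\begin{rem}
Several ingredients are borrowed. The circle bundles, Lemmas \ref{l:circle} and \ref{l:sum}, and the use of a target with two summands (there for the set $\{0,1,d\}$) come from \cite{NWW}. For arithmetic progressions alone their construction is already direct, and the only saving is in the proof of Lemma \ref{l:circle}. Intersecting sets of subset sums, one of them an interval, and adding copies of $S^1\times S^2$ to the source are ideas of \cite{CMV}. Cancelling sheets of opposite sign goes back to Hopf~\cite{Ho}. Domination by finite complexes is also the starting point of Mather~\cite{Ma}, whose theorem is quoted for Theorem \ref{t:NWW}(i) in \cite{NWW}. Commuting subgroups were used to obstruct non-zero degrees by Kotschick and L\"oh~\cite{KL}.

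We prove every lemma we take from \cite{NWW}. Apart from classical facts, we quote only the existence of certain hyperbolic manifolds. It is needed only when $3\nmid n$, so it plays no part in Theorem \ref{t:NWW} or in realising the sets \eqref{eq.NWW}.
\end{rem}

\section{Non-realisability by counting}

Uncountably many subsets of $\Z$ are infinite and contain $0$. Hence Theorem \ref{t:NWW}(i) follows from the next statement.

\begin{thm}\label{t:count}
As $M$ and $N$ range over topological manifolds of all dimensions, only countably many sets $D(M,N)$ occur.
\end{thm}

\begin{proof}
A compact topological manifold is a retract of a finite simplicial complex \cite[Corollaries A.8 and A.9]{Ha}. Given $n$-manifolds $M$ and $N$, choose finite complexes $X,Y$ and maps
\[
M\stackrel{i}\longrightarrow X\stackrel{r}\longrightarrow M,\qquad
N\stackrel{j}\longrightarrow Y\stackrel{s}\longrightarrow N,\qquad ri=\mathrm{id},\quad sj=\mathrm{id}.
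\]
Put $\alpha=i_*[M]\in H_n(X;\Z)$ and $\omega=s^*[N]^*\in H^n(Y;\Z)$, where $[N]^*$ is the orientation class. For $g\colon X\to Y$ we have $\deg(sgi)=\langle\omega,g_*\alpha\rangle$. Every $f\colon M\to N$ is of the form $sgi$, with $g=jfr$. Therefore
\[
D(M,N)=\{\langle\omega,g_*\alpha\rangle\ |\ g\colon X\to Y\}.
\]
Up to isomorphism there are only countably many tuples $(n,X,Y,\alpha,\omega)$.
\end{proof}

\section{Realisability in dimension three}

Let $\Sigma_g$ be the surface of genus $g\ge2$ and $\Gamma_g$ its fundamental group. For $i\ge1$, let $K_i$ be the principal circle bundle over $\Sigma_2$ with Euler number $i$, oriented by base and fibre. It is aspherical. We write $\overline X$ for $X$ with the opposite orientation, and $\#_kX$ for the connected sum of $k$ copies of $X$. The case $n=3$ of Theorem \ref{t:finite} has the following explicit form.

\begin{thm}\label{t:three}
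Let $m\ge1$ be an integer and let $A$ be a set of integers with $0\in A\subseteq[-m,m]$. Put $e=(5m)!$ and
\[
K=K_e,\qquad W=K_{e+1},\qquad C_b=K_{e/b}\quad(1\le b\le5m).
\]
Then $D(M,K\#W)=A$, where
\[
M=\overline{C_{4m}}\ \#\ \bigl(\#_{a\in A}C_{4m+a}\bigr)\ \#\ \bigl(\#_m(W\#\overline W)\bigr)\ \#\ \bigl(\#_{4m}(S^1\times S^2)\bigr).
\]
\end{thm}

We use three classical facts.
\begin{itemize}
\item[(F1)] If $\deg(f)\neq0$, then the image of $f_*$ on fundamental groups has finite index.
\item[(F2)] Finite index subgroups of $\Gamma_g$ are non-abelian. Non-abelian subgroups of $\Gamma_g$ have trivial centraliser, since non-trivial elements have cyclic centralisers.
\item[(F3)] For $g,h\ge2$, a map $\Sigma_h\to\Sigma_g$ of degree $\delta$ satisfies $|\delta|(g-1)\le h-1$ (Kneser~\cite{Kn}).
\end{itemize}

\begin{lem}\label{l:circle}
A map $K_i\to K_j$ has degree $0$ or $j/i$. If $i\mid j$, there is a covering $K_i\to K_j$ of degree $j/i$.
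\end{lem}

\begin{proof}
Dividing $K_i$ by the subgroup of order $b$ in $S^1$ multiplies the Euler number by $b$. This gives the covering.

The group $\pi_1(K_i)$ is a central extension of $\Gamma_2$ by the infinite cyclic group generated by the fibre $t$. Let $f\colon K_i\to K_j$ have non-zero degree. The element $f_*(t)$ centralises the image of $f_*$, so it projects trivially to $\Gamma_2$ by (F1) and (F2). Thus $f_*$ is a morphism of central extensions. It sends $t$ to some $t^\kappa$, and it induces a self-map of $\Sigma_2$ of some degree $\delta$.

The Lyndon--Hochschild--Serre spectral sequence is natural for such morphisms. It identifies $H_3(K_i)$ with $H_2(\Sigma_2)\otimes H_1(S^1)$, and its transgression $H_2(\Sigma_2)\to H_1(S^1)$ is multiplication by the Euler number, up to a universal sign. Hence
\[
\deg(f)=\kappa\delta\quad\text{and}\quad \kappa i=\delta j.
\]
Now $\delta=\pm1$ by (F3), so $\deg(f)=\delta^2j/i=j/i$.
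\end{proof}

\begin{lem}\label{l:sum}
For $3$-manifolds $X$ and $Y$, the degree of a map $X\#Y\to K_j$ is the sum of an element of $D(X,K_j)$ and an element of $D(Y,K_j)$.
\end{lem}

\begin{proof}
As $\pi_2(K_j)=0$, the map is homotopic to one that is constant on the separating sphere. Such a map factors through $X\vee Y$, and its degree is the sum of the degrees on $X$ and on $Y$.
\end{proof}

Recall also that collapsing one summand gives a degree one map $X\#Y\to X$.

\begin{proof}[Proof of Theorem \ref{t:three}]
We first show $D(M,K\#W)\subseteq A$. We have $e+1\nmid e$. Also $e/b\nmid e+1$, because $e/b$ is a divisor of $e$ greater than $1$. So Lemma \ref{l:circle} gives
\[
D(C_b,K)=\{0,b\},\qquad D(W,W)=\{0,1\},\qquad D(C_b,W)=D(W,K)=\{0\}.
\]
Reversing the orientation of the source changes the signs. By (F1) and (F2), all maps from $S^1\times S^2$ to $K$ or $W$ have degree zero.

Let $d\in D(M,K\#W)$. Collapsing either summand of the target shows that $d$ lies in both $D(M,W)$ and $D(M,K)$. By Lemma \ref{l:sum}, these two conditions give
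\[
|d|\le m\qquad\text{and}\qquad d=-4m\varepsilon+\sum_{a\in S}(4m+a)
\]
for some $\varepsilon\in\{0,1\}$ and $S\subseteq A$. The last sum differs from $4m|S|$ by at most $m|S|$. If $|S|\ge2$, then $d\ge-4m+6m>m$, which is impossible. So $|S|\le1$, and then $|d|\le m$ forces $\varepsilon=|S|$. Thus $d=0$ or $d=a$ for some $a\in A$.

Conversely, let $a\in A$. Write $K\#W=K^\circ\cup W^\circ$, where $K^\circ$ and $W^\circ$ are complements of open balls, glued along a sphere $F$. Restrict the coverings
\[
C_{4m+a}\to K\quad\text{and}\quad\overline{C_{4m}}\to K
\]
to the preimages of $K^\circ$. The first preimage has $4m+a$ boundary spheres and the second has $4m$, each projecting diffeomorphically onto $F$. Let $r=\min(4m+a,4m)\geq1$. Glue $r$ spheres of the first preimage to $r$ spheres of the second, matching points with the same image in $F$. The orientations fit, since one covering preserves orientation and the other reverses it.

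There remain $|a|$ boundary spheres, on the first preimage if $a>0$ and on the second if $a<0$. Cap each of them with a copy of $W^\circ$, attached by the projection to $F$ and oriented as $W$ if $a>0$ and as $\overline W$ if $a<0$. The first of the $r$ gluings forms a connected sum, and each further one adds a summand $S^1\times S^2$. So the resulting manifold is
\[
M_a=C_{4m+a}\ \#\ \overline{C_{4m}}\ \#\ \bigl(\#_{|a|}W'\bigr)\ \#\ \bigl(\#_{r-1}(S^1\times S^2)\bigr),\qquad W'=W\text{ or }\overline W.
\]
The two coverings and the identity maps of the caps combine to a map $M_a\to K\#W$. Counting the preimages of an interior point of $W^\circ$ shows that its degree is $a$. Finally, $M_a$ is a connected summand of $M$, so there is a degree one map $M\to M_a$. Hence $a\in D(M,K\#W)$.
\end{proof}

\section{Realisability in higher dimensions}

For $n\ge4$, Theorem \ref{t:finite} will follow from a statement about general aspherical targets.

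\begin{thm}\label{t:union}
Let $N$ be a smooth aspherical manifold of dimension $n\ge4$ whose fundamental group $\pi$ has no abelian subgroup of finite index. For every finite set $A=\{a_1,\dots,a_k\}$ of integers containing $0$, there is a smooth $n$-manifold $M$ with
\[
D(M,N)=\{ad\ |\ a\in A,\ d\in D(N,N)\}.
\]
\end{thm}

\begin{proof}
Let $\iota_1,\dots,\iota_k\colon N\to N^k$ be the based inclusions of the factors. We construct $M$ and a map $u\colon M\to N^k$ such that
\begin{equation}\label{eq.u}
u_*\colon\pi_1(M)\to\pi^k\ \text{is an isomorphism},\qquad u_*[M]=\sum_{r=1}^k a_r\,(\iota_r)_*[N].
\end{equation}
Write $a_r=p_r-q_r$ with $p_r,q_r\ge1$. Take $p_r$ copies of $N$ and $q_r$ copies of $\overline N$ for each $r$, and form the connected sum of all of them. Pinch it to a wedge and map the copies with index $r$ by $\iota_r$. This map represents the required homology class and is onto on fundamental groups.

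Since $\pi^k$ is finitely presented, the kernel is normally generated by finitely many elements. Represent them by disjoint embedded circles, whose normal bundles are trivial by orientability, and do surgery on these circles. The map extends over the trace of the surgeries, so the homology class is unchanged. The trace has fundamental group $\pi^k$. It is obtained from its new end $M$ by attaching handles of index $n-1\ge3$, so $M$ has the same fundamental group. This proves \eqref{eq.u}.

As $N$ is aspherical and $u_*$ is an isomorphism, every map $M\to N$ is homotopic to $g\circ u$ for some $g\colon N^k\to N$. By \eqref{eq.u},
\[
\deg(g\circ u)=\sum_{r=1}^k a_r\deg(g\circ\iota_r).
\]
The subgroups $(g\circ\iota_r)_*(\pi)$ of $\pi$ commute with one another. If two of them had finite index, their intersection would be an abelian subgroup of finite index. So by (F1) at most one term of the sum is non-zero, and the degree has the asserted form. Conversely, projecting $N^k$ to its $r$-th factor and then applying a self-map of degree $d$ gives a map $g$ with $\deg(g\circ u)=a_rd$.
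\end{proof}

It remains to find a target with $D(N,N)=\{0,1\}$. In the dimensions of \eqref{eq.NWW}, the argument of Lemma \ref{l:circle} supplies one.

\begin{lem}\label{l:target}
Let $L_g$ be the circle bundle over $\Sigma_g$ with Euler number $1$, and let $N=L_2\times\dots\times L_{l+1}$. Then $D(N,N)=\{0,1\}$.
\end{lem}

\begin{proof}
Let $f\colon N\to N$ have non-zero degree. For each $g$, compose $f_*$ with the projection $\pi_1(N)\to\Gamma_g$. The image is non-abelian by (F1) and (F2). It is generated by the commuting images of the groups $\pi_1(L_h)$, so one of these, say for $h=\sigma(g)$, is non-abelian. The other factors and the fibre of $L_{\sigma(g)}$ centralise it, so they map trivially by (F2).

Thus $f_*$ maps the subgroup $\Z^l$ spanned by the fibres $t_g$ to itself, by some matrix $\kappa$. It induces a self-map $\bar f$ of $B=\Sigma_2\times\dots\times\Sigma_{l+1}$ whose $g$-th coordinate is a map $\Sigma_{\sigma(g)}\to\Sigma_g$, of degree $\delta_g$ say. Naturality of the spectral sequence now gives
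\[
\deg(f)=\det(\kappa)\deg(\bar f)\quad\text{and}\quad\kappa\circ\tau=\tau\circ\bar f_*,
\]
where the transgression $\tau\colon H_2(B)\to\Z^l$ sends $[\Sigma_g]$ to $\pm t_g$. Since $\deg(\bar f)\neq0$, the function $\sigma$ is a permutation and every $\delta_g$ is non-zero. By (F3) we have $\sigma(g)\ge g$ for all $g$, so $\sigma$ is the identity and $\delta_g=\pm1$. Then $\kappa(t_g)=\delta_gt_g$, and $\deg(f)=\prod_g\delta_g^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
The case $n=3$ is Theorem \ref{t:three}. For $n=3l\ge6$, apply Theorem \ref{t:union} to the manifold of Lemma \ref{l:target}. It is aspherical, and its fundamental group maps onto $\Gamma_2$, so has no abelian subgroup of finite index. Together with Theorem \ref{t:count}, this already proves Theorem \ref{t:NWW} and realises the sets \eqref{eq.NWW}.

For the remaining $n\ge4$, apply Theorem \ref{t:union} to a hyperbolic $n$-manifold $N$ with $D(N,N)=\{0,1\}$. Such manifolds exist in every dimension $n\ge3$. This is Weinberger's consequence of Mostow rigidity and the work of Belolipetsky and Lubotzky~\cite{BL}; see \cite[Lemma 3.5]{NSTWW1}.
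\end{proof}

\end{document}
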